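\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[width=5.65in,height=8.0in,centering]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\k}{\Bbbk}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\begin{abstract}
We solve the isomorphism problem for braid groups of trees. Unless it is free, the braid group of $n$ points on a finite tree determines both $n$ and the tree, and so does its cohomology ring over any field. Earlier rigidity results covered four and five points. We also determine exactly when the cohomology ring is an exterior Stanley--Reisner algebra. The proofs start from a change of coordinates along a tree, which Denham and Udanshive used to make certain Orlik--Solomon ideals monomial.
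\end{abstract}

\title{The isomorphism problem for tree braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
Let $T$ be a finite tree with at least one edge, and let $n\geq1$. The \emph{tree braid group} $B_nT$ is the fundamental group of the space of $n$-element subsets of $T$. A vertex of $T$ is \emph{essential} if its degree is at least $3$. If $n\leq3$, or if $T$ has at most one essential vertex, then $B_nT$ is free~\cite{FS05}. In all other cases, it is a right-angled Artin group exactly when the essential vertices lie on a path~\cite{CD14,FS08}.

Our subject is how much of $T$ can be recovered from $B_nT$. The homology groups are of limited use, since they depend only on $n$ and the vertex degrees~\cite{Ra18}. Sabalka~\cite{Sa09} solved the isomorphism problem for $n=4$ and $n=5$. He showed that the cohomology ring is then an exterior face ring, used the fact that such a ring determines its simplicial complex (cf.~\cite{Gu98}), and reconstructed $T$ from that complex. Gonz\'alez and Hoekstra-Mendoza~\cite{GH22} later found face ring descriptions for all $n$, for trees with a binary core. As far as we know, the isomorphism problem has remained open for every $n\geq6$.

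We solve it for all $n$, and we allow the two groups to have different numbers of strands.

\begin{theorem}\label{thm:main}
Let $T$ and $T'$ be finite trees, $\k$ a field, and $p$ a prime. Suppose that $n\geq4$ and that $T$ has at least two essential vertices. For any $m\geq1$, the following are equivalent.
\begin{enumerate}
\item $n=m$, and $T$ is homeomorphic to $T'$.
\item $B_nT\cong B_mT'$.
\item The graded algebras $H^{\leq2}(B_nT;\k)$ and $H^{\leq2}(B_mT';\k)$ are isomorphic.
\item $B_nT$ and $B_mT'$ have isomorphic pro-$p$ completions.
\end{enumerate}
\end{theorem}

The groups left out are free, with ranks given in \S\ref{ss:defs}, so this classifies all tree braid groups.

\begin{corollary}\label{cor:main}
For each $n\geq4$, we have $B_nT\cong B_nT'$ if and only if $T$ and $T'$ are homeomorphic. There is an algorithm which, given finite presentations of two tree braid groups, decides whether the groups are isomorphic.
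\end{corollary}

Our second theorem shows that Sabalka's method cannot reach $n=6$. It also settles the question of which of these rings are face rings, studied in \cite{FS08,Sa09,GH22}. By an \emph{exterior face ring} we mean the quotient of an exterior algebra by an ideal generated by monomials.

\begin{theorem}\label{thm:face}
The graded algebra $H^*(B_nT;\k)$ is isomorphic to an exterior face ring if and only if $n\leq5$, or no essential vertex of $T$ has more than three branches containing other essential vertices.
\end{theorem}

The two sufficient conditions come from \cite{Sa09} and \cite{GH22}, respectively, and we give a short common proof. The new assertion is that one of them must hold.

Our approach comes from work of Denham and Udanshive~\cite{DU26} on matroids. They present the Orlik--Solomon ideal in terms of subspaces $\Delta_F$, spanned by the differences of elements of a set $F$. When all of the sets $F$ are subtrees of one tree, the differences along that tree form a basis adapted to every $\Delta_F$, and the ideal becomes monomial. They then use automorphisms of the algebra to bring its elements into a normal form.

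We apply their change of basis with $F$ the set of edges at a vertex of $T$. This leads to a presentation of $H^*(B_nT)$ in terms of flags of subspaces (Theorem~\ref{thm:pres}). The presentation is monomial when the flags admit a common adapted basis. When they do not, a torus of automorphisms survives, and this is enough to normalize an arbitrary isomorphism. The use of maximal tori in isomorphism problems for monomial algebras is borrowed from Bruns and Gubeladze~\cite[Ch.~5]{BG09}.

\section{Cohomology of tree braid groups}
\subsection{Definitions}\label{ss:defs}
We suppress vertices of degree $2$. Let $E$ be the set of edges of $T$ and $V$ the set of essential vertices. We assume $V\neq\varnothing$, since otherwise $B_nT$ is trivial. For $v\in V$, let $E_v$ be the set of edges at $v$, and let $d_v=|E_v|$. The \emph{branches} at $v$ are the components of $T\setminus v$, and they are indexed by $E_v$. For distinct $v,w\in V$, let $e_{vw}\in E_v$ be the first edge of the path from $v$ to $w$. An edge is \emph{internal} if both of its ends are essential. The \emph{core} of $T$ is the tree formed by $V$ and the internal edges.

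Let $R=\k[E]$ and $R_v=\k[E_v]$ be polynomial rings. For $F\subseteq E$, let $\Delta_F$ be the span of the linear forms $e-f$ with $e,f\in F$, and abbreviate $\Delta_v=\Delta_{E_v}$.

\begin{definition}
For $v\in V$, let $M_v$ and $N_v$ be the kernels of the multiplication maps
\[
R_v\otimes\Delta_v\to R_v\qquad\text{and}\qquad \Sym(\Delta_v)\otimes\Delta_v\to\Sym(\Delta_v),
\]
respectively. We grade them by \emph{weight}, giving weight $1$ to all linear forms.
\end{definition}

Sending each edge to $t$ gives an exact sequence of graded $R_v$-modules
\begin{equation}\label{eq:syz}
0\to M_v\to R_v\otimes\Delta_v\to R_v\to\k[t]\to0.
\end{equation}
For $a\geq2$ and $d\geq3$, let
\[
s(a,d)=(a-1)\binom{a+d-3}{a}\qquad\text{and}\qquad \beta(a,d)=\sum_{b=2}^a s(b,d).
\]
Both functions are strictly increasing in each argument. We put $\beta(1,d)=0$.

\begin{lemma}\label{lem:M}
Let $v\in V$.
\begin{enumerate}
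\item For each $e\in E_v$, we have $M_v=\k[e]\otimes N_v$. Both sides vanish in weights less than $2$. For $a\geq2$, we have $\dim(N_v)_a=s(a,d_v)$ and $\dim(M_v)_a=\beta(a,d_v)$.
\item For monomials $\mu,\nu\in R_v$, multiplication by $\mu$ is injective on $M_v$, and $\mu M_v\cap\nu M_v=\lcm(\mu,\nu)M_v$.
\item For any distinct $e_1,e_2,e_3\in E_v$, the module $M_v$ has a homogeneous basis over $\k[e_1,e_2,e_3]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The decomposition in (1) follows from $R_v=\k[e]\otimes\Sym(\Delta_v)$. Multiplication is surjective in positive weights, so with $d=d_v$,
\[
\dim(N_v)_a=(d-1)\binom{a+d-3}{a-1}-\binom{a+d-2}{a}=s(a,d).
\]
Since $R_v$ is a domain, $\mu M_v=M_v\cap\mu(R_v\otimes\Delta_v)$. This reduces (2) to the same statement for a free module. Over $\k[e_1,e_2,e_3]$, the two middle terms of \eqref{eq:syz} are free and $\k[t]$ has projective dimension $2$. Hence $M_v$ is projective. Being graded and bounded below, it is graded free.
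\end{proof}

Now fix $n$. Let $H_v=(M_v)_n$ and $H=\bigoplus_{v\in V}H_v$. We will see that $H=H_1(B_nT;\k)$, so that $B_nT$ has rank $\sum_v\beta(n,d_v)$ when it is free. For $e\in E_v$, the subspaces $F^p_{v,e}=e^p(M_v)_{n-p}$ form a flag
\[
H_v=F^0_{v,e}\supsetneq F^1_{v,e}\supsetneq\cdots\supsetneq F^{n-2}_{v,e}\supsetneq F^{n-1}_{v,e}=0.
\]
For nonzero $x\in H_v$, let $\ord_e(x)$ be the largest $p$ with $x\in F^p_{v,e}$. Informally, this is the number of points that can remain at rest in the branch $e$ while the others trace out $x$.

\subsection{Coordinates along a tree}
We use the following cube complex $X_n(T)$. A cell consists of a monomial in $R$ and a state for each $v\in V$. The possible states are \emph{vacant}, \emph{occupied}, and $h_{v,e}$ for $e\in E_v$. The degree of the monomial and the number of non-vacant vertices must add up to $n$. A cell has one coordinate direction for each of its states $h_{v,e}$. At one end of that direction $v$ is occupied. At the other, $v$ is vacant and the monomial is multiplied by $e$.

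\begin{theorem}[\'Swi\k{}\c{a}tkowski~\cite{Sw01}]
The complex $X_n(T)$ is aspherical, and it is homotopy equivalent to the space of $n$-element subsets of $T$.
\end{theorem}

Order $V$ to fix signs. The cellular chain complex of $X_n(T)$ is then the part of weight $n$ of $R\otimes\bigotimes_{v}S_v$. Here $S_v$ has a basis consisting of $1$, $o_v$ and the $h_{v,e}$, the last two kinds having weight $1$, and $\partial h_{v,e}=e-o_v$. Identify $e-f\in\Delta_v$ with $h_{v,e}-h_{v,f}$. As in \cite{ADK19}, we pass to the subcomplex
\[
C=R\otimes\bigotimes_{v\in V}(\k\oplus\Delta_v).
\]
Its inclusion is a homotopy equivalence, because the quotient of $R\otimes S_v$ by $R\otimes(\k\oplus\Delta_v)$ is an acyclic complex $R\to R$.

\begin{lemma}\label{lem:tree}
Let $t\in E$ and $W\subseteq V$. The ring $R_W:=R/\langle\Delta_u\colon u\notin W\rangle$ is the polynomial ring on the components of $T\setminus W$, and
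\[
R_W=\k[t]\otimes\bigotimes_{v\in W}\Sym(\Delta_v).
\]
\end{lemma}
\begin{proof}
Choose a tree with vertex set $E_v$ for each $v\in V$. Their union is a connected graph on $E$ with $\sum_v(d_v-1)=|E|-1$ edges. It is therefore a tree, in which every $E_v$ is a subtree. As in \cite[Lem.~2.2]{DU26}, the differences along its edges form a basis of $\Delta_E$ that restricts to a basis of each $\Delta_v$. Thus $\Delta_E=\bigoplus_v\Delta_v$, which gives the tensor decomposition. Two edges become equal in $R_W$ exactly when they lie in the same component of $T\setminus W$.
\end{proof}

Taking $W=V$, we see that $C$ is the tensor product over $\k$ of $\k[t]$ and the complexes $\Sym(\Delta_v)\otimes\Delta_v\to\Sym(\Delta_v)$. By the K\"unneth formula, its homology is the direct sum of the spaces of cycles
\begin{equation}\label{eq:Z}
Z_W=\k[t]\otimes\bigotimes_{v\in W}N_v,\qquad W\subseteq V,
\end{equation}
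with $Z_W$ in degree $|W|$. This recovers the known additive structure~\cite{MS17,Ra18,ADK19}.

\subsection{A presentation}
For nonempty $W\subseteq V$, an \emph{allocation} is a family of integers $a=(a_v)_{v\in W}$ with each $a_v\geq2$ and $\sum a_v=n$. Let
\[
H_v(a)=\Big(\prod_{w\in W\setminus v}e_{vw}^{a_w}\Big)(M_v)_{a_v}\subseteq H_v
\qquad\text{and}\qquad
K_W=\sum_a\ \bigwedge_{v\in W}H_v(a)\subseteq\textstyle\bigwedge^{|W|}H,
\]
where the sum is over all allocations. Put $K_\varnothing=\k$.

\begin{theorem}\label{thm:pres}
We have $H^*(B_nT;\k)\cong\bigwedge(H^\vee)/I$, where $I$ is the annihilator of $\bigoplus_{W\subseteq V}K_W$.
\end{theorem}
\begin{proof}
Let $Y_v$ be the complex $X_n$ of the star with edges $E_v$. It is a connected graph with $H_1(Y_v)=H_v$. Recording the state of $v$ and the number of points in each branch at $v$ defines a cubical map $X_n(T)\to Y_v$. (Similar maps appear in \cite{Kn22}.) Let $\pi\colon X_n(T)\to\prod_vY_v$ be the product of these maps. The cohomology ring of the target is a quotient of $\bigwedge(H^\vee)$, dual to $\bigoplus_W\bigwedge_{v\in W}H_v$. So it suffices to show that $\pi_*$ is injective with image $\bigoplus_WK_W$.

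Let $W\neq\varnothing$, and let $z$ be a cycle of weight $n$ in $R\otimes\bigotimes_{v\in W}\Delta_v$. Its cells extend only in the directions of $W$, so $\pi_*[z]$ lies in the summand $\bigwedge_{v\in W}H_v$. We may compute it in $\prod_{v\in W}Y_v$. That complex has dimension $|W|$, so we may identify $\pi_*[z]$ with the image of the chain $z$.

The numbers of points in the branches at vertices of $W$ are determined by the numbers of points in the components of $T\setminus W$. The converse also holds: a component $c$ contains $n-\sum_v(n-n_v)$ points, where $v$ runs over the vertices of $W$ bounding $c$, and $n_v$ counts the points in the branch at $v$ that contains $c$. Hence the chain map factors through the part of weight $n$ of $R_W\otimes\bigotimes_{v\in W}\Delta_v$, and is injective there. By Lemma~\ref{lem:tree}, the space $Z_W$ embeds in $R_W\otimes\bigotimes_{v\in W}\Delta_v$. In view of \eqref{eq:Z}, it follows that $\pi_*$ is injective.

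Given an allocation $a$ and elements $z_v\in(M_v)_{a_v}$, the product $\prod_{v\in W}z_v$ is a cycle of weight $n$. For $w\neq v$, every term of $z_w$ places $a_w$ points in the branch $e_{vw}$ at $v$. So the image of the product is
\[
\pm\bigwedge_{v\in W}\Big(\prod_{w\in W\setminus v}e_{vw}^{a_w}\Big)z_v,
\]
and these elements span $K_W$. Conversely, $Z_W$ is spanned by cycles $t^j\prod z_v$ with $z_v\in N_v$ homogeneous. In $R_W$, the edge $t$ equals an edge at some vertex $v\in W$, so $t^j$ can be absorbed into the factor $z_v\in M_v$. Thus the part of $Z_W$ of weight $n$ maps into $K_W$.
\end{proof}

\section{Face rings}
\subsection{Commuting classes and automorphisms}
Let $K=\bigoplus_{|W|=2}K_W\subseteq\bigwedge^2H$. By Theorem~\ref{thm:pres}, this is the annihilator of the kernel of the cup product on $H^1$. Hence $H^{\leq2}(B_nT;\k)$ determines the pair $(H,K)$. We have $K\neq0$ if and only if $n\geq4$ and $|V|\geq2$. Say that $x,y\in H$ \emph{commute} if $x\wedge y\in K$. Two subspaces commute if every element of one commutes with every element of the other.

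\begin{lemma}\label{lem:commute}
Let $x\in H_v$ and $y\in H_w$ be nonzero. If $v=w$, they commute if and only if they are proportional. If $v\neq w$, they commute if and only if
\[
\ord_{e_{vw}}(x)+\ord_{e_{wv}}(y)\geq n.
\]
\end{lemma}
\begin{proof}
The first claim holds because $K\cap\bigwedge^2H_v=0$. For the second, write $e=e_{vw}$ and $f=e_{wv}$, so that
\[
K_{\{v,w\}}=\sum_{a+b=n}F^b_{v,e}\wedge F^a_{w,f}.
\]
Let $p=\ord_e(x)$ and $q=\ord_f(y)$. If $p+q\geq n$, then $x\wedge y$ lies in the summand with $b=p$. If $p+q<n$, choose functionals $\xi$ on $H_v$ and $\eta$ on $H_w$ that vanish on $F^{p+1}_{v,e}$ and $F^{q+1}_{w,f}$, but not on $x$ and $y$, respectively. Then $\xi\wedge\eta$ kills every summand and does not kill $x\wedge y$.
\end{proof}

All of our constructions commute with extension of scalars. Whenever we discuss tori, we assume $\k$ is algebraically closed. Let $G\subseteq\GL(H)$ be the stabilizer of $K$. It contains the torus $D\cong(\k^\times)^V$ that acts by an independent scalar on each $H_v$. We will use Borel's theorem: every torus in a linear algebraic group lies in a maximal torus, and all maximal tori are conjugate~\cite[\S11]{Bo91}.

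\begin{lemma}\label{lem:flags}
If $g\in G$ centralizes $D$, then $g$ preserves each $H_v$. It also preserves $F^p_{v,e}$ for each internal edge $e\in E_v$ and each $p\geq2$.
\end{lemma}
\begin{proof}
The $H_v$ are the weight spaces of $D$. Let $w$ be the other end of $e$, and suppose $2\leq p\leq n-2$. Choose $y\in H_w$ with $\ord_e(y)=n-p$. By Lemma~\ref{lem:commute}, the elements of $H_v$ that commute with $y$ form the subspace $F^p_{v,e}$. Those that commute with $gy$ form a member of the same flag. So $gF^p_{v,e}$ belongs to that flag, and it equals $F^p_{v,e}$ by dimension.
\end{proof}

\subsection{When the presentation is monomial}
\begin{proof}[Proof of Theorem~\ref{thm:face}]
Suppose each $H_v$ has a basis such that every $H_v(a)$ is spanned by basis vectors. Then each $K_W$ is spanned by monomials, and so is the ideal $I$ of Theorem~\ref{thm:pres}. Each $H_v(a)$ has the form $H_v\cap\mu M_v$, where $\mu$ is a monomial of degree at most $n-2$ in the internal edges at $v$, with no exponent equal to $1$.

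If there are at most three internal edges at $v$, choose $e_1,e_2,e_3\in E_v$ to include them. Multiply the basis from Lemma~\ref{lem:M}(3) by monomials in $e_1,e_2,e_3$. The products of weight $n$ form a basis of $H_v$ of the required kind.

If $n\leq5$, then $\mu$ is a power of a single edge. It is enough to show that the sum $\sum_{e\in E_v}F^2_{v,e}$ is direct, since we can then choose bases for the flags one at a time. Suppose $\sum_e e^2z_e=0$ with $z_e\in(M_v)_{n-2}$. The squares of the edges form a regular sequence, so
\[
z_e=\sum_f f^2c_{ef}\qquad\text{for some }c_{ef}\in(R_v)_{n-5}\otimes\Delta_v.
\]
If $n<5$, this gives $z_e=0$. If $n=5$, the $c_{ef}$ are linear forms, and $z_e\in M_v$ says that $\sum_ff^2c_{ef}=0$ in $R_v$. The squares have no linear syzygies, so again $z_e=0$.

For the converse, let $n\geq6$, and let $e_1,\dots,e_4$ be distinct internal edges at $v$. Put
\[
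y_1=e_1^2,\quad y_2=e_2^2,\quad y_3=e_3^2,\quad y_4=e_4^{n-4}.
\]
Suppose the cohomology is a face ring, and extend scalars to an algebraic closure. Then $K$ is spanned by monomials in some basis, so $G$ contains a maximal torus of $\GL(H)$. By Borel's theorem, some conjugate of it in $G$ contains $D$. This conjugate is the full diagonal torus for a basis of $H$. By Lemma~\ref{lem:flags}, each of the subspaces $H_v\cap y_iM_v$ is spanned by a subset of that basis.

It follows that every relation $x_1+\cdots+x_4=0$ with $x_i\in H_v\cap y_iM_v$ is a sum of relations with just two nonzero terms. We have $y_iM_v\cap y_jM_v=y_iy_jM_v$, by Lemma~\ref{lem:M}(2). So every $1$-cycle of weight $n$ in the Koszul complex of $y_1,\dots,y_4$ on $M_v$ is a boundary. That is, $\Tor_1^P(M_v,\k)_n=0$, where $P=\k[y_1,\dots,y_4]$.

On the other hand, $R_v$ is free over $P$, so \eqref{eq:syz} gives
\[
\Tor_1^P(M_v,\k)\cong\Tor_3^P(\k[t],\k).
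\]
The right side is computed by the Koszul complex of $(t^2,t^2,t^2,t^{n-4})$ on $\k[t]$. Since $n-4\geq2$, a homogeneous change of basis replaces this sequence with $(t^2,0,0,0)$. Its homology is therefore the tensor product of $\k[t]/(t^2)$ with an exterior algebra on generators of weights $2$, $2$ and $n-4$. The product of those three generators is a nonzero class of degree $3$ and weight $n$, a contradiction.
\end{proof}

\begin{example}\label{ex:four}
Let $T$ have a vertex $v$ of degree $4$ whose four neighbours have degree $3$, and no other essential vertices. Let $n=6$. Then $\dim H_v=\beta(6,4)=85$. The four subspaces $F^2_{v,e}$ have dimension $\beta(4,4)=26$. Any two of them meet in dimension $\beta(2,4)=3$, and any three meet in zero. If they were coordinate subspaces, their sum would have dimension $4\cdot26-6\cdot3=86$, which is too large.
\end{example}

\section{Recovering the tree}
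In this section we prove Theorem~\ref{thm:main}. We assume that $n\geq4$, that $|V|\geq2$, and that $\k$ is algebraically closed.

\subsection{Branch subspaces}
An \emph{arrow} is an ordered pair $\varepsilon=(v,u)$ of adjacent essential vertices. Let $V(\varepsilon)$ be the set of essential vertices in the branch at $v$ that contains $u$.

\begin{definition}
For an arrow $\varepsilon=(v,u)$ and $2\leq a\leq n-2$, the \emph{branch subspace} $A(\varepsilon,a)$ is
\[
A(\varepsilon,a)=\bigoplus_{w\in V(\varepsilon)}F^{n-a}_{w,e_{wv}}.
\]
Let $\A$ be the set of branch subspaces. For $a\leq1$, we put $A(\varepsilon,a)=0$.
\end{definition}

Each summand in the definition is nonzero. Write $\mathcal C(x)$ for the space of elements of $H$ that commute with $x$.

\begin{lemma}\label{lem:branch}~
\begin{enumerate}
\item For nonzero $x\in H_v$, we have
\begin{equation}\label{eq:cent}
\mathcal C(x)=\k x\oplus\bigoplus_uA\big((v,u),\ord_{e_{vu}}(x)\big),
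\end{equation}
where $u$ runs over the neighbours of $v$ in the core. Distinct summands commute.
\item A branch subspace is not the direct sum of two nonzero, $D$-stable subspaces that commute.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $K$ is graded by pairs of vertices, $\mathcal C(x)$ is the sum of its intersections with the spaces $H_w$. Formula~\eqref{eq:cent} now follows from Lemma~\ref{lem:commute}. If $p$ and $q$ are the orders of $x$ along two distinct edges, then $p+q\leq n-2$, by Lemma~\ref{lem:M}. The path between vertices $w$ and $w'$ in the two corresponding branches passes through $v$. Since $(n-p)+(n-q)\geq n$, Lemma~\ref{lem:commute} shows that the two summands commute.

For (2), suppose that $A=A((v,u),a)$ is the direct sum of commuting, $D$-stable subspaces $X_1$ and $X_2$. Independent vectors in one $H_w$ never commute, so each $A_w:=A\cap H_w$ lies wholly in $X_1$ or wholly in $X_2$. Let $w\neq u$ be in $V((v,u))$, and put $e=e_{uv}$ and $f=e_{uw}$. These edges are distinct. By Lemma~\ref{lem:M}(1), there is some $z\in(M_u)_a$ outside $fM_u$. By Lemma~\ref{lem:M}(2), the element $e^{n-a}z\in A_u$ has order $0$ along $f$. It therefore commutes with no nonzero element of $A_w$. So $A_w$ lies in the same summand as $A_u$ for every $w$, and the other summand is zero.
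\end{proof}

An isomorphism need not respect the subspaces $H_v$. Nevertheless, it can be corrected so as to respect the branch subspaces. We use primes for the objects attached to $T'$ and $m$.

\begin{proposition}\label{prop:normal}
If $(H,K)\cong(H',K')$, then some isomorphism between these pairs carries $\A$ onto $\A'$.
\end{proposition}
\begin{proof}
Since $K'\neq0$, we have $m\geq4$ and $|V'|\geq2$. Identify the two pairs, so that $D$ and $D'$ are both tori in $G$. By Borel's theorem, we can change the identification by an element of $G$ so that $D$ and $D'$ lie in one maximal torus. In particular, they centralize each other. We show that now $\A\subseteq\A'$; the reverse inclusion is symmetric.

Let $A=A((v,u),a)$ and $e=e_{vu}$. By Lemma~\ref{lem:flags}, both $F^a_{v,e}$ and $F^{a+1}_{v,e}$ are $D'$-stable. So there exist $v'\in V'$ and $x\in H_v\cap H'_{v'}$ with $\ord_e(x)=a$. Apply \eqref{eq:cent} for each tree, and discard zero summands, to obtain
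\[
\mathcal C(x)=\k x\oplus\bigoplus_iA_i=\k x\oplus\bigoplus_jA'_j,
\]
with $A_i\in\A$ and $A'_j\in\A'$. One of the $A_i$ is $A$.

The line $\k x$ is stable under $D$ and $D'$, hence so is $\mathcal C(x)$. Thus $\mathcal C(x)$ is the direct sum of the pieces $\mathcal C(x)\cap H_w\cap H'_{w'}$. Since $\mathcal C(x)\cap H_v=\k x=\mathcal C(x)\cap H'_{v'}$, every nonzero piece other than $\k x$ has $w\neq v$ and $w'\neq v'$. Each $A_i$ is the sum of the pieces for which $w$ lies in a given branch at $v$. Likewise, each $A'_j$ is the sum of those for which $w'$ lies in a given branch at $v'$. Therefore
\[
A=\bigoplus_j(A\cap A'_j),
\]
and the summands are $D$-stable and commute with each other. By Lemma~\ref{lem:branch}(2), we have $A\subseteq A'_j$ for some $j$. The same argument, with the trees exchanged, shows that $A'_j$ lies in a single $A_i$. That $A_i$ must be $A$, so $A=A'_j$.
\end{proof}

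\subsection{The poset of branch subspaces}
Order $\A$ by inclusion, and give each $A\in\A$ the \emph{label}
\[
\lambda(A)=\dim A-\dim\sum_{B\in\A,\ B\subsetneq A}B.
\]
For a leaf $\ell$ of the core, let $Q_\ell$ be the set $V\setminus\ell$, ordered so that $u\leq w$ when $w$ lies on the path from $u$ to $\ell$. Its greatest element $\hat1$ is the neighbour of $\ell$ in the core.

\begin{lemma}\label{lem:poset}
The maximal elements of $\A$ correspond to the leaves of the core. The elements of $\A$ contained in the one corresponding to $\ell$ form a poset isomorphic to $Q_\ell\times\{2,\dots,n-2\}$, in which $(u,a)$ has label $s(a,d_u)$.
\end{lemma}
\begin{proof}
If $V(\varepsilon_1)\subseteq V(\varepsilon_2)$, then at each vertex of $V(\varepsilon_1)$ the two arrows select the same flag. Hence $A(\varepsilon_1,a_1)\subseteq A(\varepsilon_2,a_2)$ if and only if $V(\varepsilon_1)\subseteq V(\varepsilon_2)$ and $a_1\leq a_2$. The maximal sets $V(\varepsilon)$ are the sets $V\setminus\ell$. The arrows with $V(\varepsilon)\subseteq V\setminus\ell$ are those pointing away from $\ell$, and sending $(v,u)$ to $u$ identifies them with $Q_\ell$.

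Finally, let $e=e_{uv}$. The proper branch subspaces of $A((v,u),a)$ together span all of its summands with $w\neq u$, along with $F^{n-a+1}_{u,e}$. The quotient is $F^{n-a}_{u,e}/F^{n-a+1}_{u,e}\cong(N_u)_a$, which has dimension $s(a,d_u)$.
\end{proof}

\begin{example}[Example~\ref{ex:four}, continued]
Here $\A$ has four maximal elements. Each $Q_\ell$ consists of $v$ above three incomparable vertices. The labels of $(v,2)$, $(v,3)$ and $(v,4)$ are $3$, $8$ and $15$, while the labels over each of the other three vertices are $1$, $2$ and $3$.
\end{example}

\begin{proposition}\label{prop:recover}
If $(H,K)\cong(H',K')$, then $n=m$ and $T$ is homeomorphic to $T'$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:normal} and Lemma~\ref{lem:poset}, there is a bijection $\ell\mapsto\ell'$ between the leaves of the cores, with label-preserving poset isomorphisms
\[
\Phi_\ell\colon Q_\ell\times\{2,\dots,n-2\}\to Q'_{\ell'}\times\{2,\dots,m-2\}.
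\]
Call $\Phi_\ell$ \emph{straight} if $n=m$ and it maps $Q_\ell\times\{2\}$ onto $Q'_{\ell'}\times\{2\}$.

One straight $\Phi_\ell$ is enough. Indeed, the isomorphism $Q_\ell\cong Q'_{\ell'}$ then extends to an isomorphism of cores taking $\ell$ to $\ell'$. The labels $s(2,d_u)$ show that it preserves $d_u$ for $u\neq\ell$. Since $\dim H=\sum_u\beta(n,d_u)$, it preserves $d_\ell$ as well. The core and the degrees determine the tree.

Suppose first that $Q_\ell$ is not a chain. Then the domain of $\Phi_\ell$ has several minimal elements, so $Q'_{\ell'}$ is not a chain either. Let $\Omega$ be the set of elements of the domain whose principal upper set is a chain. It consists of the pairs $(u,a)$ with $u=\hat1$ or $a=n-2$. In particular, $\Omega$ is the whole domain exactly when $n=4$, and in that case $m=4$ and $\Phi_\ell$ is straight. If $n>4$, then $(\hat1,2)$ is the only minimal element of $\Omega$ whose principal lower set is not a chain. So $\Phi_\ell(\hat1,2)=(\hat1,2)$. The upper set of this element has size $n-3$ and its lower set is $Q_\ell\times\{2\}$, so $\Phi_\ell$ is straight.

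Otherwise, both cores are paths. List the degrees in $T$ along its core as $d_1,\dots,d_k$, and those in $T'$ as $d'_1,\dots,d'_{k'}$, with corresponding leaves listed first. An isomorphism between products of two chains either respects the factors or exchanges them. In the first case it is straight, so we may assume that the factors are exchanged for both leaves. Then $m=k+2$ and $n=k'+2$, and comparing labels gives
\begin{align}
s(j+1,d_i)&=s(i+1,d'_j)&&\text{for }1\leq i<k,\ 1\leq j<k',\label{eq:left}\\
s(k'-j+2,d_i)&=s(k-i+2,d'_j)&&\text{for }1<i\leq k,\ 1<j\leq k'.\label{eq:right}
\end{align}
If $k\geq4$, then \eqref{eq:left} with $j=1$ gives $d_2<d_3$, whereas \eqref{eq:right} with $j=k'$ gives $d_2>d_3$. So $k\leq3$, and by symmetry $k'\leq3$. If $k=k'$, then $n=m$, and the equations with $i=j$ give $d_i=d'_i$ for all $i$, as required.

Up to symmetry, the remaining case is $k=2$ and $k'=3$, with $n=5$ and $m=4$. We show that it does not occur. The equations say that $d_1$, $d_2$, $d'_1$ and $d'_3$ have a common value $d$, and that
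\[
c:=2\binom d3=\binom r2,\qquad\text{where }r=d'_2-1.
\]
From $\dim H=\dim H'$ we obtain $2\beta(5,d)=2\beta(4,d)+\beta(4,d'_2)$. Hence
\[
\frac{(d+1)(d+2)}5\,c=2s(5,d)=\beta(4,d'_2)>s(4,d'_2)=\frac{(r+2)(r+1)r(r-1)}8>\frac{c^2}2.
\]
Thus $5d(d-1)(d-2)<6(d+1)(d+2)$, which forces $d\leq4$. Then $c$ is $2$ or $8$, and neither has the form $\binom r2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (1) implies (2), and (2) implies both (3) and (4). If (3) holds, then $(H,K)\cong(H',K')$ over $\k$, hence over its algebraic closure. Proposition~\ref{prop:recover} gives (1).

For (4), write $B=B_nT$ and use coefficients in $\mathbb F_p$. An element of $H^1(B)\otimes H^1(B)$ defines a class in the second cohomology of the finite group $H_1(B;\mathbb F_p)$, hence a central extension of that group by $\mathbb F_p$. Its cup product in $H^2(B)$ vanishes if and only if the map $B\to H_1(B;\mathbb F_p)$ lifts to this extension. The extension is a finite $p$-group, so the pro-$p$ completion of $B$ determines $(H,K)$ over $\mathbb F_p$. Again Proposition~\ref{prop:recover} gives (1).
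\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{thm:main}, we need only check the first assertion when each tree has at most one essential vertex. The groups are then free, of rank $0$ or $\beta(n,d)$, and $\beta(n,d)$ is positive and strictly increasing in $d$.

For the second assertion, two tree braid groups are isomorphic if and only if their pairs $(H,K)$ over $\mathbb F_2$ are isomorphic. This follows from Proposition~\ref{prop:recover} when $K\neq0$, and when $K=0$ the groups are free of rank $\dim H$. The lifting criterion above computes the pair from a finite presentation, and comparing two such pairs is a finite problem.
\end{proof}

\section{Further directions}
Our arguments are limited to trees. If a graph has a cycle through two or more essential vertices, the subspaces $\Delta_v$ are no longer independent, and Lemma~\ref{lem:tree} fails. The branch subspaces still have group-theoretic counterparts, namely the braid groups of subgraphs that appear as factors of centralizers. This suggests the following.

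\begin{question}
Is there an integer $n_0$ such that, for all $n\geq n_0$, the group $B_n\Gamma$ determines the homeomorphism type of every finite connected graph $\Gamma$ with at least two essential vertices?
\end{question}

We have also considered only unordered configurations, and we do not know whether Theorem~\ref{thm:main} holds for pure braid groups of trees.

\begin{thebibliography}{ADK19}
\bibitem[ADK19]{ADK19} B.~H. An, G.~C. Drummond-Cole and B.~Knudsen, \emph{Subdivisional spaces and graph braid groups}, Doc. Math. \textbf{24} (2019).
\bibitem[Bo91]{Bo91} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.
\bibitem[BG09]{BG09} W.~Bruns and J.~Gubeladze, \emph{Polytopes, rings, and $K$-theory}, Springer, 2009.
\bibitem[CD14]{CD14} F.~Connolly and M.~Doig, \emph{On braid groups and right-angled Artin groups}, Geom. Dedicata \textbf{172} (2014).
\bibitem[DU26]{DU26} G.~Denham and P.~Udanshive, \emph{Resonance varieties of Schubert arrangements}, arXiv:2611.01246.
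\bibitem[FS05]{FS05} D.~Farley and L.~Sabalka, \emph{Discrete Morse theory and graph braid groups}, Algebr. Geom. Topol. \textbf{5} (2005).
\bibitem[FS08]{FS08} D.~Farley and L.~Sabalka, \emph{On the cohomology rings of tree braid groups}, J. Pure Appl. Algebra \textbf{212} (2008).
\bibitem[GH22]{GH22} J.~Gonz\'alez and T.~Hoekstra-Mendoza, \emph{Cohomology ring of tree braid groups and exterior face rings}, Trans. Amer. Math. Soc. Ser. B \textbf{9} (2022).
\bibitem[Gu98]{Gu98} J.~Gubeladze, \emph{The isomorphism problem for commutative monoid rings}, J. Pure Appl. Algebra \textbf{129} (1998).
\bibitem[Kn22]{Kn22} B.~Knudsen, \emph{The topological complexity of pure graph braid groups is stably maximal}, Forum Math. Sigma \textbf{10} (2022).
\bibitem[MS17]{MS17} T.~Maci\c{a}\.zek and A.~Sawicki, \emph{Homology groups for particles on one-connected graphs}, J. Math. Phys. \textbf{58} (2017).
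\bibitem[Ra18]{Ra18} E.~Ramos, \emph{Stability phenomena in the homology of tree braid groups}, Algebr. Geom. Topol. \textbf{18} (2018).
\bibitem[Sa09]{Sa09} L.~Sabalka, \emph{On rigidity and the isomorphism problem for tree braid groups}, Groups Geom. Dyn. \textbf{3} (2009); arXiv:0711.1160.
\bibitem[Sw01]{Sw01} J.~\'Swi\c{a}tkowski, \emph{Estimates for homological dimension of configuration spaces of graphs}, Colloq. Math. \textbf{89} (2001).
\end{thebibliography}
\end{document}
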